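\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}
\def\RP{\R P}\def\x{\times}\def\but{\setminus}\def\imm{\looparrowright}
\def\B{\mathcal{B}}\def\aa{\mathbf{a}}\def\bb{\mathbf{b}}

\begin{document}

\title{The exact range of the Prem Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stable smooth map $f\colon N^n\to M^m$ is a \emph{$k$-prem} if it lifts to a smooth embedding in $M\x\R^k$, and is \emph{$k$-realizable} if $f\x0$ is a $C^0$-limit of smooth embeddings in $M\x\R^k$. For $m\ge n$, in the whole metastable range and with no restriction on singularities, we prove that $k$-realizability implies the $k$-prem property if and only if $2n-m<q_k$. Here $q_1=q_2=\infty$, $q_k=2k-1$ for $k=3,4,8$, and $q_k=2k-2$ for all other $k$.

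For every $k\ge3$ and $q\ge q_k$ we construct counterexamples immersed in $\R^{2n-q}$, for infinitely many $n$. They are spheres, except when $(k,q)=(5,8)$. The positive answer for $(k,q)=(3,4)$ uses gauge theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$k$-Prems and $k$-realizable maps}
Our manifolds are smooth and have no boundary, and the domain $N$ is always compact. Stable maps are the $C^\infty$-stable ones \cite{GG}. A smooth map $f\colon N^n\to M^m$ is a \emph{$k$-prem} if $f\x g\colon N\to M\x\R^k$ is a smooth embedding for some $g\colon N\to\R^k$. It is \emph{$k$-realizable} if $f\x0$ is a $C^0$-limit of smooth embeddings.

Rescaling $g$ shows that $k$-prems are $k$-realizable. The \emph{Prem Conjecture} of Akhmetiev, Repov\v s and Skopenkov \cite{ARS} predicted the converse for generic maps to Euclidean spaces, at least in the metastable range. We work in the range
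\begin{equation}\label{meta}
m\ge n,\qquad 2(m+k)\ge3(n+1),
\end{equation}
and write $q=2n-m$. For a stable $f$, this is the dimension of the manifold $\Delta_f=\{(x,x')\mid x\ne x',\ f(x)=f(x')\}$, on which $\Z/2$ acts by exchanging $x$ and $x'$. The strongest earlier results known to us are the following.

\begin{enumerate}
\item Assume \eqref{meta}, and also that \emph{$f$ is a fold map or $3n-2m\le k$}. Then a stable $f$ is a $k$-prem if and only if $\Delta_f$ maps equivariantly to $S^{k-1}$ (Melikhov \cite{Me}). It is noted in \cite{Me} that cusps are the obstacle to weakening the extra hypothesis.
\item Under the same hypotheses, $k$-realizable stable maps are $k$-prems if $q\le2k-3$, if $k=1$, or if $q=2k-2$ and $k\in\{2,4,8\}$ (Akhmetiev--Melikhov \cite{AM}). The case $q=2k-1$, $k\in\{2,4,8\}$ is also asserted there; see Remark \ref{correction}.
\item The conjecture fails for $k=3$ and $q=7$. Counterexamples $S^n\imm\R^{2n-7}$ exist for $n=15,19,23,\dots$ (Akhmetiev--Melikhov \cite{AM}).
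\end{enumerate}

\subsection{Main results}
Let
\[
q_k=\begin{cases}\infty,&k=1,2,\\ 2k-1,&k=3,4,8,\\ 2k-2,&\text{otherwise.}\end{cases}
\]
Let $a_k$ be the order of the reduced class of the tautological line bundle in $\widetilde{KO}(\RP^{k-1})$. It is a power of $2$; for instance, $a_4=4$ and $a_8=8$.

\begin{maintheorem}\label{th1}
Let $k\ge3$, $q\ge q_k$ and $n>2q$. If $q=q_k$ and $k\ge4$, assume also that $a_k$ divides $n$. Then there is a stable immersion $N^n\imm\R^{2n-q}$ of a closed manifold which is $k$-realizable and is not a $k$-prem. If $(k,q)\ne(5,8)$, one can take $N=S^n$.
\end{maintheorem}

For example, some stable immersion $S^{11}\imm\R^{17}$ is $3$-realizable and is not a $3$-prem. The bound $q\ge q_k$ is optimal for every $k$:

\begin{maintheorem}\label{th2}
Let $n$, $m$, $k$ satisfy \eqref{meta}. The following are equivalent:

(a) for all $N^n$ and $M^m$, every $k$-realizable stable map $N\to M$ is a $k$-prem;

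(b) $2n-m<q_k$.
\end{maintheorem}

Theorem \ref{th2} allows arbitrary singularities. This is possible because the extra hypothesis in Melikhov's criterion can be removed:

\begin{maintheorem}\label{th3}
Assume \eqref{meta}. A stable map $f\colon N^n\to M^m$ is a $k$-prem if and only if there is an equivariant map $\Delta_f\to S^{k-1}$.
\end{maintheorem}

Some condition on $n$ is necessary for spheres in the borderline case of Theorem \ref{th1}:

\begin{maintheorem}\label{th4}
Assume \eqref{meta}, where $k\in\{5,9\}$, $2n-m=q_k$ and $n$ is odd. Then every $k$-realizable stable map $N^n\to M^m$ between orientable manifolds is a $k$-prem.
\end{maintheorem}

We follow the general plan of \cite{AM}, which is to compare equivariant maps $\Delta_f\to S^{k-1}$ with their stable analogues. The counterexample in \cite{AM} comes from thickening a polyhedron, and this costs dimensions. To reach $q_k$ one has to work with the top cell of a closed manifold.

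Theorem \ref{th3} is proved in \S\ref{s2}. The positive part of Theorem \ref{th2} occupies \S\S\ref{s3}--\ref{s4}. The counterexamples are constructed by surgery in \S\ref{s5}.

\subsection{Examples and remarks}

\begin{example}\label{poly}
Let $\omega$ generate $\pi_6(S^3)=\Z/12$. Attach a $7$-cell to $\RP^3\vee S^6$ by the sum of $S^6\xrightarrow{\omega}S^3\to\RP^3$ and a degree $2$ map to $S^6$. Let $\bar K$ be the double cover of the resulting complex. An equivariant map $\bar K\to S^3$ would have an odd degree $\alpha$ on $S^3$, and its restriction $\gamma$ to a $6$-sphere would satisfy $\alpha\omega+2\gamma=0$. This is impossible. Stably the equation can be solved, since $\omega$ becomes divisible by $2$ in $\pi_3^s=\Z/24$. So $\bar K$ admits a stable equivariant map to $S^3$.
\end{example}

\begin{remark}\label{correction}
The values $q_4=7$ and $q_8=15$ contradict the cases $k=4,8$ of \cite[Theorem 6]{AM}. Example \ref{poly} already contradicts the statement about $(2k-1)$-polyhedra from which that theorem is deduced. The gap appears to be in the last subsection of \cite{AM}, where twists of a $k$-framing along a circle are counted by an integer, whereas $\pi_1(SO(k))=\Z/2$ for $k>2$. The only result of \cite{AM} that we use is Theorem \ref{crit} below, which does not depend on that subsection.
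\end{remark}

\begin{remark}
We do not know whether $N$ can be a sphere for $(k,q)=(5,8)$. Nor do we determine all $n$ for which there are counterexamples in Euclidean space when $q=q_k$ and $k\ge4$.
\end{remark}

\section{The double point obstruction}\label{s2}

The idea is to choose the lift separately over each point of $M$, and then to make the choice continuous. The following lemma does the second step. It adapts the microfibration lemma of Weiss \cite{We}, in the form given by Galatius and Randal-Williams \cite{GRW}, to fibers of varying connectivity. Here $I=[0,1]$, and ``$(-1)$-connected'' means nonempty.

\begin{lemma}\label{select}
Let $\B$ be a Banach space, $E\subset I^i\x\B$ an open set with fibers $E_y\subset\B$, and $j\ge0$. Suppose that for each integer $c\ge0$ the set of $y$ such that $E_y$ is not $(c+j-1)$-connected has zero $c$-dimensional Hausdorff measure. Call a map $s$ from a subset of $I^i\x I^j$ to $\B$ \emph{admissible} if $s(y,z)\in E_y$ everywhere. Then every admissible map on $\partial(I^i\x I^j)$ has an admissible extension to $I^i\x I^j$.
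\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$, apply the hypothesis with $c=0$.

Let $i>0$, and let $s$ be any continuous extension of the given map. Every slice $\tau\x I^{i-1}$ satisfies the hypothesis for $(i-1,j)$. By Eilenberg's inequality \cite[2.10.25]{Fe}, almost every slice satisfies it for $(i-1,j+1)$.

By induction, for each $\tau$ there is a map $e\colon I^{i-1}\x I^j\to\B$, vanishing on the boundary, such that $s+e$ is admissible over the slice at $\tau$. For $\tau=0,1$ we take $e=0$. Since $E$ is open, $s+e$ is also admissible over nearby slices. Hence there are $0=\tau_0<\dots<\tau_l=1$ and $e_1,\dots,e_l$, with $e_1=e_l=0$, such that $s+e_p$ is admissible over a neighborhood of $[\tau_{p-1},\tau_p]$.

Move $\tau_1,\dots,\tau_{l-1}$ slightly so that their slices satisfy the hypothesis for $(i-1,j+1)$. By induction, $e_p$ is then homotopic to $e_{p+1}$, rel boundary, through maps $e$ with $s+e$ admissible over $\tau_p$. They remain admissible over a short interval around $\tau_p$. Performing these homotopies in these intervals gives the extension.
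\end{proof}

\subsection{Proof of Theorem \ref{th3}}
Necessity is clear: normalize $g(x)-g(x')$. For sufficiency, we use that a stable map has every generic property that is invariant under left-right equivalence. Thus $f$ has finite point-inverses, its $1$-jet is transverse to the corank strata $\Sigma^j$, and its double and triple points are transverse \cite{GG}. By \eqref{meta} the triple point manifold has dimension $3n-2m\le2k-3$. For $j\ge2$,
\begin{equation}\label{corank}
\dim\Sigma^j(f)=n-j(m-n+j)\le2k-3-j^2<2k-2j.
\end{equation}
In particular, $j<k$ whenever $j\ge2$ and $\Sigma^j(f)\ne\varnothing$.

Embed $N$ in a Euclidean space. Compactify $N\x N\but\Delta_N$ in the usual way, by the unit tangent bundle of $N$. Let $\hat\Delta$ be the union of $\Delta_f$ and the set of unit vectors in $\ker df$. It is a compact manifold with boundary, whose interior is $\Delta_f$ (compare \cite{Ro}). Indeed, near the boundary it is locally the zero set of
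\[
(x,v,\rho)\mapsto\big(f(x+\rho v)-f(x-\rho v)\big)/2\rho,\qquad |v|=1,\ \rho\ge0,
\]
and the restriction $df_x(v)$ of this map to $\rho=0$ is transverse to $0$ because $j^1f$ is transverse to all the $\Sigma^j$. Using a collar, we obtain an equivariant map $\varphi\colon\hat\Delta\to S^{k-1}$.

For $g\in C^1(N,\R^k)$ define an equivariant map $\delta g\colon\hat\Delta\to\R^k$ by
\[
\delta g(x,x')=\frac{g(x)-g(x')}{|x-x'|},\qquad \delta g(v)=dg(v).
\]
A smooth $f\x g$ is an embedding exactly when $\delta g$ has no zeros. Let $C_y\subset\hat\Delta$ be the part lying over $y\in M$. Let $\B$ be the Banach space of pairs $(g,h)$, where $g\in C^1(N,\R^k)$ and $h\colon\hat\Delta\x I\to\R^k$ is continuous, equivariant, and zero on $\hat\Delta\x\partial I$. Define an open set $E\subset M\x\B$ by
\[
E_y=\{(g,h)\mid(1-\tau)\,\delta g+\tau\varphi+h(\cdot,\tau)\ne0\text{ on }C_y\text{ for all }\tau\in I\}.
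\]

Let $f^{-1}(y)$ consist of $l$ points, of coranks $j_1,\dots,j_l$. Whether $(g,h)\in E_y$ depends only on the values of $g$ at these points, on $dg$ restricted to the kernels, and on $h|_{C_y\x I}$. Restriction to these data is a surjection of Banach spaces, so it has a continuous right inverse and affine fibers. Hence $E_y$ is homotopy equivalent to the homotopy fiber over $\varphi|_{C_y}$ of the product map
\[
\mathrm{Conf}_l(\R^k)\x\prod_iV_{k,j_i}\longrightarrow(S^{k-1})^{\binom l2}\x\prod_i\mathrm{Map}^{\Z/2}(S^{j_i-1},S^{k-1}),
\]
where $V_{k,j}$ is the Stiefel manifold.

The first factor is an equivalence for $l\le2$. In general it is $(2k-3)$-connected, by induction on $l$: when the last point is forgotten, the map of fibers is the inclusion of a wedge of $(k-1)$-spheres in their product. The factor with $V_{k,j}$ is an equivalence for $j\le1$, and is $(2k-2j-1)$-connected in general \cite[Lemma 1.1]{HH}. So there are three cases:
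\begin{itemize}
\item if $l\le2$ and all $j_i\le1$, then $E_y$ is contractible;
\item if $l\ge3$ and all $j_i\le1$, then $E_y$ is $(2k-4)$-connected, and $y$ lies in the image of a manifold of dimension at most $2k-3$;
\item if $j=\max j_i\ge2$, then $E_y$ is $(2k-2j-2)$-connected, and $y\in f(\Sigma^j(f))$.
\end{itemize}
By \eqref{corank}, the set where $E_y$ is not $(c-1)$-connected has zero $c$-dimensional measure for every $c$.

Apply Lemma \ref{select}, with $j=0$, successively to the simplices of a smooth triangulation of $M$; each is bi-Lipschitz equivalent to a cube. We get a continuous family $g_y\in C^1(N,\R^k)$ with $\delta g_y\ne0$ on $C_y$. By openness we may replace it, over $f(N)$, by a finite sum $\sum\rho_i(y)g_i$ with smooth $\rho_i\colon M\to\R$ and smooth $g_i$. Put $g=\sum(\rho_i\circ f)g_i$. On $C_y$ we have $\delta g=\sum\rho_i(y)\delta g_i\ne0$. Thus $f\x g$ is a smooth embedding. \qed

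\section{Stable sections}\label{s3}

From now on $d=k-1$. We write $\sigma$ for the sign representation of $\Z/2=\{1,t\}$. The unit sphere of a representation $V$ is $S(V)$, and its one-point compactification, based at $\infty$, is $S^V$.

Let $\bar X\to X$ be a double covering, $\lambda$ its line bundle, and $w=w_1(\lambda)$. A \emph{section} over $X$ will mean a nowhere zero section of $k\lambda$, or equivalently an equivariant map $\bar X\to S(k\sigma)=S^d$. Let $Q=\Omega^\infty\Sigma^\infty$, and let $\mathcal P$ be the space of paths from $0$ to $\infty$ in $Q(S^{k\sigma})$. Rays define an equivariant map $S^d\to\mathcal P$. Forgetting the action, this is the stabilization $S^d\to QS^d$.

A \emph{stable section} is an equivariant map $\bar X\to\mathcal P$. In other words, it is a null-homotopy of the stable cohomotopy Euler class of $k\lambda$ (see \cite{CJ}). We call $(X,\lambda)$ \emph{exceptional} if it has a stable section but no section.

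\begin{theorem}[Akhmetiev--Melikhov {\cite[\S1.3 and \S\S2--3]{AM}}]\label{crit}
Assume \eqref{meta}. A stable map $f\colon N\to M$ is $k$-realizable if and only if there is a stable section over $X=\Delta_f/t$.
\end{theorem}

We need ``if'', which rests on \cite{RS} and \cite{M1}, only for immersions without triple points. We need ``only if'' for arbitrary singularities, so we recall its proof. Replace $X$ by a compact deformation retract. Its normal bundle in $(N\x N\but\Delta_N)/t$ is $\nu=f^*TM\otimes\lambda$. On a small disc bundle $D(\nu)$, the difference $f(x)-f(x')$, formed using a metric, is the tautological section of $\nu$. Suppose that $f'\x g$ is an embedding with $f'$ close to $f$. Then $\big(f'(x)-f'(x'),\,g(x)-g(x')\big)$ is a nowhere zero section of $\nu\oplus k\lambda$ over $D(\nu)$, homotopic on $S(\nu)$ to the tautological one. This gives a null-homotopy of the Euler class of $k\lambda$ suspended by $\nu$.

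By Theorems \ref{th3} and \ref{crit}, a stable $f$ is a counterexample exactly when $\Delta_f/t$ is exceptional.

\subsection{Cases with no exceptional manifolds}

\begin{lemma}\label{obstr}
Let $d\ge2$. If a complex $X$ of dimension at most $2d$ has a stable section, then its $(2d-1)$-skeleton has a section whose obstruction class lies in the kernel of
\[
H^{2d}\big(X;\pi_{2d-1}(S^d)\big)\to H^{2d}(X;\pi^s_{d-1})\qquad\text{(local coefficients).}
\]
\end{lemma}

\begin{proof}
The map $S^d\to QS^d$ is $(2d-1)$-connected. So on the $(2d-1)$-skeleton the stable section is homotopic to a section, and the obstruction cocycle of the latter vanishes stably.
\end{proof}

\begin{proposition}\label{positive}
No manifold $X$ of dimension $q<q_k$ is exceptional.
\end{proposition}

\begin{proof}
Suppose that $X$ is connected and has a stable section. Then the twisted cohomological Euler class of $k\lambda$ vanishes. For $k=1,2$ this class is the only obstruction to a section, in any dimension.

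Let $k\ge3$. If $q\le2d-1$, Lemma \ref{obstr} gives a section. It also does so if $q=2d$ and $d\in\{3,7\}$, since then $\pi_{2d-1}(S^d)\cong\pi^s_{d-1}$.

The remaining case is $k=3$, $q=4$. The antipodal map acts trivially on $\pi_3(S^2)=\Z$, so the map in Lemma \ref{obstr} is the reduction $H^4(X;\Z)\to H^4(X;\Z/2)$. It is injective unless $X$ is closed and orientable. That case is Theorem \ref{four} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Here $d\in\{4,8\}$ and $m-n$ is odd. So $\Delta_f$ is orientable and $t$ reverses its orientation. Let $X$ be a component of $\Delta_f/t$; then $w_1(X)=w$. By Lemma \ref{obstr} we may assume that $X$ is closed, and clearly we may assume $w\ne0$.

Then $H^{2d}(X;\pi_{2d-1}(S^d))$ is the quotient of $\pi_{2d-1}(S^d)$ by the elements $\gamma+(-\iota)\circ\gamma=\pm H(\gamma)[\iota,\iota]$, where $H$ is the Hopf invariant. Since $H$ takes the value $1$, the quotient is $\pi_{2d-1}(S^d)/[\iota,\iota]=\pi_{d-1}^s$. So the map in Lemma \ref{obstr} is an isomorphism, and $X$ is not exceptional.
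\end{proof}

\subsection{Realization of double point manifolds}
As in \cite{AM}, we call $X$ \emph{stably $r\lambda$-parallelizable} if $TX\oplus r\lambda$ is stably trivial. Part (c) below is a version of the Realization Principle of \cite{AM}. We prove it using Whitney's local model of a double point.

\begin{lemma}\label{realize}
Let $X^q$ be closed, $r\ge1$, $n=q+r$ and $m=n+r$.

(a) There is a stable immersion $f\colon N^n\imm M^m$ of closed manifolds, without triple points, such that $\Delta_f$ is equivariantly diffeomorphic to $\bar X$.

(b) If $r>q$ and $TX\oplus\xi\oplus(\xi\otimes\lambda)$ is stably trivial for some $r$-plane bundle $\xi$, then $M$ can be replaced by $\R^m$.

(c) If $r>q$ and $X$ is stably $r\lambda$-parallelizable, one can take $f\colon S^n\imm\R^m$.
\end{lemma}

\begin{proof}
Immersions of closed manifolds with normal crossings are stable \cite[III.3]{GG}. For an $r$-plane bundle $\xi$ over $X$, consider the map
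\[
S(\xi\oplus\lambda)\to\xi\oplus(\xi\otimes\lambda),\qquad(v,s)\mapsto(v,v\otimes s).
\]
In each fiber it is an immersion $S^r\imm\R^{2r}$ with a single transverse double point, at $v=0$. So its double point manifold is $S(\lambda)=\bar X$. For (a), take $\xi$ trivial and compactify the fibers of the target. In (b), the target is isomorphic to the normal bundle of an embedding $X\subset\R^m$.

For (c), embed $X$ in $S^n$. Its normal bundle is $r\lambda$, since $r>q$. Choose a smooth $\psi\colon[0,\infty)\to[0,1]$ with $\psi(0)=1$, $\psi(1)=\frac12$, $\psi'<0$ on $[0,2)$ and $\psi=0$ on $[2,\infty)$. For $v=(v_1,v')\in\R\x\R^{r-1}$ put
\[
W(v)=\big((1-2\psi)v_1,\ v';\ \ \psi,\ \psi v_1v'\big)\in\R^r\x\R^r,\qquad\psi=\psi(|v|^2).
\]
This is an immersion, equal to $(v;0)$ outside a ball. Its only double point is $W(1,0)=W(-1,0)$, and it is transverse. The first $r$ coordinates of $W$ are odd in $v$ and the last $r$ are even. So $W$ can be applied in all fibers of $r\lambda$ at once. It turns the inclusion $S^n\subset S^n\x\R^r\subset\R^m$ into the required immersion.
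\end{proof}

\section{Double point manifolds of dimension four}\label{s4}

For $k=3$ there are exceptional $4$-dimensional polyhedra \cite[\S2]{AM}. Nevertheless:

\begin{theorem}\label{four}
Let $X$ be a closed connected oriented smooth $4$-manifold. If $3\lambda$ has a stable section, then it has a section.
\end{theorem}

We may assume that $\lambda$ is nontrivial. Let $\Z_\lambda$ be the associated integral local system. The cup product makes $L=H^2(X;\Z_\lambda)/\text{torsion}$ a unimodular lattice. Its signature equals that of $X$, because the signature of $\bar X$ is twice that of $X$. We use the following consequence of the $\mathrm{Pin}^-(2)$-monopole equations.

\begin{theorem}[Nakamura \cite{Na}]\label{gauge}
If $L$ is definite of rank $\rho$, then $|C^2|\ge\rho$ for every $C\in H^2(X;\Z_\lambda)$ whose reduction mod $2$ is $w_2(X)+w^2$.
\end{theorem}

In this form it follows from \cite[Lemma 4.1]{KN} and \cite[Theorem 3.1]{KN} for the family over a point. We also need two lemmas on lattices. The second is a variation on Elkies' argument \cite{El}.

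\begin{lemma}\label{indef}
Let $L$ be an indefinite unimodular lattice, and let $x\in L$ satisfy $x^2\equiv0\pmod8$. Then $x+2L$ contains a vector of square zero.
\end{lemma}

\begin{proof}
We may assume $x\notin2L$. Let $L_0=\{y\in L\mid x\cdot y\text{ is even}\}$ and $L'=L_0+\Z\frac x2$. The lattice $L'$ is integral, and $L_0$ has index $2$ in both $L$ and $L'$. So $L'$ is unimodular and indefinite.

In such a lattice every vector of even square is a sum of isotropic vectors. To see this, use the classification \cite{Se}. If $L'$ is odd, it has an orthogonal basis $e_i,f_j$ with $e_i^2=1$ and $f_j^2=-1$. The vectors $e_i\pm f_j$ generate all vectors of even square. If $L'$ is even, it splits off a hyperbolic plane with isotropic basis $e,f$, where $e\cdot f=1$. Then $y+e-\frac{y^2}2f$ is isotropic for every $y$ orthogonal to this plane.

Since $x/2$ has even square and is not in $L_0$, some isotropic $v\in L'$ is not in $L_0$. Then $2v\in x+2L$.
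\end{proof}

\begin{lemma}\label{def}
Let $L$ be a positive definite unimodular lattice of rank $\rho$, let $c\in L$ be characteristic, and let $x\in L$ satisfy $x^2\equiv0\pmod4$. If every vector of $c+x+2L$ has square at least $\rho$, then $x\in2L$.
\end{lemma}

\begin{proof}
For $v\in L$ and $\tau$ in the upper half-plane, put $\Theta_v(\tau)=\sum_{y\in v/2+L}e^{\pi i\tau y^2}$. Let $\theta_2,\theta_3,\theta_4$ be the Jacobi theta constants, which have no zeros, and let $G=\Theta_{c+x}/\theta_2^\rho$.

We have $c^2\equiv\rho\pmod8$, and $c\cdot x\equiv x^2\equiv0\pmod2$. So all squares in $c+x+2L$ are congruent to $\rho$ mod $4$. By the hypothesis, $G$ is therefore a power series in $e^{\pi i\tau}$. Poisson summation gives
\[
G_1(\tau):=G(-1/\tau)=\theta_4^{-\rho}\sum_{y\in L}(-1)^{(c+x)\cdot y}e^{\pi i\tau y^2},
\]
which is a power series in $e^{\pi i\tau}$ with constant term $1$. Thus both $G$ and $G_1$ have period $2$, so $G$ is invariant under $\Gamma(2)$. Next,
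\[
G_2(\tau):=G_1(\tau+1)=\theta_3^{-\rho}\sum_{y\in L}(-1)^{x\cdot y}e^{\pi i\tau y^2},\qquad G_2(-1/\tau)=\Theta_x/\theta_3^\rho.
\]
Hence $G$ is bounded at all three cusps of $\Gamma(2)$. So it is constant, and the constant is $1$. Consequently $\Theta_x=\theta_3^\rho$ has constant term $1$, which means that $0\in x/2+L$.
\end{proof}

\subsection{Proof of Theorem \ref{four}}
By Lemma \ref{obstr} there is a section outside a $4$-ball $D$ whose class $h\in\pi_3(S^2)=\Z$ on $\partial D$ is even. Its orthogonal complement in $3\lambda$ is a plane bundle with $w_1=w$ and $w_2=w^2$. Let $x\in H^2(X\but D;\Z_\lambda)=H^2(X;\Z_\lambda)$ be the Euler class of this bundle. It reduces to $w^2$.

Upstairs the section is a map to $S^2$, defined outside two balls, and it has Hopf invariant $h$ on both boundary spheres. So the pullback $u\in H^2(\bar X)$ of the generator of $H^2(S^2)$ satisfies $u^2=\pm2h$. The plane bundle lifts to the pullback of $TS^2$, so $x$ lifts to $\pm2u$. Therefore $x^2=\pm4h\equiv0\pmod8$.

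We claim that some $x'\in x+2H^2(X;\Z_\lambda)$ has square zero. If $L$ is indefinite, this is Lemma \ref{indef}. Suppose that $L$ is definite, and orient $X$ so that it is positive definite. For each torsion class $z\in H^2(X;\Z_\lambda)$ we have $w_2(X)z=z^2=0$. By Poincar\'e duality and universal coefficients, $w_2(X)$ therefore lifts to a class $c\in H^2(X;\Z_\lambda)$. The image of $c$ in $L$ is characteristic. Theorem \ref{gauge} applies to every class in $c+x+2H^2(X;\Z_\lambda)$. By Lemma \ref{def}, the image of $x$ lies in $2L$. So $x'$ can be chosen to be torsion, which proves the claim.

Let $\zeta$ be the plane bundle with determinant $\lambda$ and Euler class $x'$. The oriented $3$-plane bundle $\zeta\oplus\lambda$ has $w_2=w^2+w^2=0$ and $p_1=x'^2=0$. It comes from an $SU(2)$-bundle with $c_2=0$, and so is trivial. Tensoring with $\lambda$ gives $3\lambda\cong(\zeta\otimes\lambda)\oplus\R$. \qed

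\section{Exceptional manifolds}\label{s5}

In this section $k\ge3$. A stable section determines a class $u\in H^d(\bar X;\Z)$, pulled back from $QS^d$, with $t^*u=(-1)^ku$. Its value on a $d$-sphere in $\bar X$ is called the \emph{degree} of the stable section on that sphere. We use the same word for spheres in $X$, after choosing lifts. By Borsuk's theorem, a section has odd degree on every equivariant map $S(k\sigma)\to\bar X$.

We shall start from manifolds that have sections, and use surgery to impose linear relations on the degrees. A \emph{dual} of a member $z$ of a family of disjoint $d$-spheres in $X^q$ is a smooth map $C\to X$ with the following properties: $C$ is a closed stably parallelizable $(q-d)$-manifold, $\lambda$ is trivial over $C$, and $C$ meets $z$ transversely in one point and misses the other spheres.

\begin{lemma}\label{surgery}
Let $q\in\{2d,2d+1,2d+2\}$, with $d\ge3$ if $q=2d+2$. Let $X'$ be obtained from $X^q$ by surgery on disjoint $d$-spheres $z_i$. If $q>2d$, assume that they have duals. Suppose that some stable section over $X$ has degree zero on all the $z_i$, but no section does. Then $X'$ is exceptional.
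\end{lemma}

\begin{proof}
The bundle $\lambda$ extends over the trace $W$ of the surgery. So does the given stable section, and it then restricts to $X'$.

Suppose that $X'$ has a section. Up to homotopy, $W$ is obtained from $X'$ by attaching cells along the belt spheres. So the obstructions to extending the section over $W$ lie in $\pi_{q-d-1}(S^d)$. This group is zero if $q=2d$, and is stable in the other cases. In those cases each belt sphere is homotopic to the boundary of a punctured dual $C$, on which the section is a map to $S^d$. The top cell of $C$ splits off stably, so the obstruction vanishes. Thus the section extends over $W$. Its restriction to $X$ has degree zero on each $z_i$, a contradiction.
\end{proof}

We also have to keep track of normal data. Suppose that $TX\oplus\xi\oplus(\xi\otimes\lambda)$ is stably trivial and that $\xi$ is trivial over the $z_i$. If $q>2d$, the $z_i$ automatically have trivial normal bundles. The map $\pi_d(SO(q-d))\to\pi_d(SO)$ is onto if $q>2d$, or if $q=2d$ and $d\ne1,3,7$. In these cases the normal framings can be chosen so that the stable trivialization extends over the trace, as in \cite{KM}. We always choose them in this way. In particular, stable $r\lambda$-parallelizability is preserved. It is also preserved by connected sums.

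\subsection{Above the threshold}
Fix points $o\ne o'$ in $S^d$, and let $a=S^d\x o'$ and $b=o'\x S^d$. Let $T$ be the mapping torus of the involution $(x,y)\mapsto(y,x)$ of $S^d\x S^d$. Put $P_0=T$ if $d\in\{3,7\}$, and $P_0=S^d\x S^d$ otherwise.

For $d=3,7$ we use the following facts \cite{To}. The group $\pi_d^s$ is cyclic of order $24$ or $240$, generated by the Hopf map, and $\pi_{2d}(S^d)$ maps isomorphically onto $2\pi_d^s$.

\begin{lemma}\label{james}
Some map $P_0\to QS^d$ has degree $1$ on $a$ and $b$. No map $P_0\to S^d$ has odd degrees on both $a$ and $b$.
\end{lemma}

\begin{proof}
For the first assertion take the sum of the two projections. It extends over $T$ because $QS^d$ is homotopy commutative.

If $F\colon S^d\x S^d\to S^d$ has odd degrees on $a$ and $b$, then its Hopf construction has odd Hopf invariant. By Adams' theorem, $d\in\{3,7\}$. We now argue as for James' theorem that $S^3$ and $S^7$ are not homotopy commutative \cite{Ja}. The stable class $c\in\pi_d^s$ of the Hopf construction is an odd multiple of a generator. Up to sign, it is the component of $F$ on the last summand of the stable splitting of $S^d\x S^d$ as $S^d\vee S^d\vee S^{2d}$. The involution has degree $-1$ on this summand. So if $F$ extends over $T$, then $2c=0$, which is false.
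\end{proof}

\begin{proposition}\label{above}
Let $q=2k$ if $k\in\{4,8\}$, and $q=2k-1$ otherwise. For every $r\ge1$ there is a closed exceptional stably $r\lambda$-parallelizable $q$-manifold.
\end{proposition}

\begin{proof}
If $d\ne3,7$, let $P=S^d\x S^d\x S^1$, and place $a$ and $b$ over different points of $S^1$. They have duals $o\x S^d\x S^1$ and $S^d\x o\x S^1$.

If $d=3,7$, let $P$ be the mapping torus of the map $(x,y,z)\mapsto(y,x,\bar z)$ on $S^d\x S^d\x S^1$. Now $a$ and $b$ are homotopic, and we use only $a$. It has a dual $S^d\x S^1\x S^1\to P$, obtained by sweeping $S^d\x o\x S^1$ twice around the base circle.

In both cases $P$ is a stably parallelizable $q$-manifold which contains $P_0$ as a retract. We take $\lambda$ trivial on $P$.

Let $\lambda$ be tautological on $\RP^d$. Choose a bundle $\eta$ over $\RP^d$ of rank $q-d+1$ such that $\eta\oplus(k+r)\lambda$ is stably trivial. Then $Y=S(\eta)$ is a stably $r\lambda$-parallelizable $q$-manifold. The projection to $\RP^d$ gives a section over $Y$. This projection has a right inverse; let $S$ be the composition $S^d\to\RP^d\to Y$.

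Let $X=Y\#P$, the sum being taken away from $P_0$ and the duals. By general position, $a-S$ and, if $d\ne3,7$, also $b-S$ are represented by disjoint embedded spheres, which have the duals described above. By Lemma \ref{james}, $Y\vee P$ has a stable section of degree $1$ on $S$, $a$ and $b$, and hence so does $X$. On the other hand, a section over $X$ has odd degree on $S$. If it had degree zero on our spheres, its restriction to $P_0$ would contradict Lemma \ref{james}. Now apply Lemma \ref{surgery}.
\end{proof}

\subsection{An equivariant Hopf invariant}
The next lemma is an equivariant form of the Adams--Atiyah argument \cite{AA}. For other equivariant Hopf invariant problems compare \cite{Is}.

\begin{lemma}\label{hopf}
Let $k=2l\ge4$ and $V=(2k-2)\sigma\oplus\R^2$. Let $h\colon S(V)\to S^{k\sigma}$ be an equivariant map sending the fixed circle to $\infty$.

(a) If $k\ne4,8$, the Hopf invariant of $h$ is divisible by $4$.

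(b) If $k\in\{4,8\}$ and $h$ is non-equivariantly homotopic to the suspension of $\gamma\in\pi_{2d}(S^d)$, then $\gamma$ is divisible by $2$.
\end{lemma}

\begin{proof}
Identify the complex representation ring $R$ of $\Z/2$ with the ring of characters. For $p\in R$ we have $p(1)\equiv p(t)\pmod2$. Let $\chi\in R$ be the sign character. As complex representations, $k\sigma=l\chi$ and $V=(2l-1)\chi\oplus\C$.

Let $Z=S^{k\sigma}\cup_hD(V)$. By the Thom isomorphism, $\tilde K_{\Z/2}(Z)$ is a free $R$-module on two generators. They are an extension $\aa$ of the Thom class of $k\sigma$, and the pullback $\bb$ of the Thom class of $V$. Thus there are $H,B_2,B_3\in R$ with
\[
\aa^2=(1-\chi)^l\aa+H\bb,\qquad\psi^2\aa=(1+\chi)^l\aa+B_2\bb,\qquad\psi^3\aa=(2+\chi)^l\aa+B_3\bb.
\]
The Hopf invariant of $h$ is $\pm H(1)$. Forgetting the action, the identity $\psi^2\psi^3=\psi^3\psi^2$ gives
\begin{equation}\label{commute}
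3^l(3^l-1)B_2(1)=2^l(2^l-1)B_3(1).
\end{equation}

The fixed disc of $D(V)$ becomes a fixed $2$-sphere in $Z$. Let $\kappa$ be its Bott class, so that $\kappa^2=0$ and $\psi^j\kappa=j\kappa$. On this sphere $\bb$ restricts to $(1-\chi)^{2l-1}\kappa$, and $\aa$ restricts to $\theta\kappa$ for some $\theta\in R$. Here $\theta(1)=0$, since $Z$ is $2$-connected. Restrict the three relations to this sphere and evaluate at $t$, using $(\psi^j\theta)(t)=\theta(t^j)$:
\[
0=2^l\theta(t)+2^{2l-1}H(t),\qquad0=2^{2l-1}B_2(t),\qquad3\theta(t)=\theta(t)+2^{2l-1}B_3(t).
\]
So $B_2(t)=0$ and $H(t)=-2^{l-1}B_3(t)$. It follows that $4$ divides $H(t)$. This is clear for $l\ge3$. For $l=2$, equation \eqref{commute} gives $B_3(1)=6B_2(1)$, so $B_3(t)$ is even.

Since $\aa^2-\psi^2\aa=2\Lambda^2\aa$, we have $H-B_2\in2R$. So the two values of $H-B_2$ agree mod $4$, and therefore
\[
H(1)\equiv B_2(1)\pmod4.
\]

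(a) The $2$-adic valuation of $3^l-1$ is $1$ for odd $l$, and $2+v_2(l)$ for even $l$. For $l\ge3$, $l\ne4$, it is at most $l-2$. By \eqref{commute}, $4$ divides $B_2(1)$, and hence $H(1)$.

(b) Now $H(1)=0$, so $4$ divides $B_2(1)$. Up to normalization, $B_2(1)$ mod $2^l(2^l-1)$ is the complex $e$-invariant of $h$ \cite{Ad}. Its reduction mod $4$ is therefore a homomorphism $\pi_d^s\to\Z/4$. It is odd on the Hopf map, since $\psi^2\aa\equiv\aa^2$ mod $2$. So the stable class of $\gamma$ lies in $4\pi_d^s$, and $\gamma\in2\pi_{2d}(S^d)$.
\end{proof}

For $q\in\{2k-2,2k-1\}$ define a $q$-manifold $Y_q=\bar Y_q/t$ by
\[
\bar Y_q=S(k\sigma)\x S\big((q-k)\sigma\oplus\R^2\big).
\]
Its tangent bundle is stably $q\lambda$, and $\lambda$ is pulled back from $\RP^d$. So $Y_q$ is stably $r\lambda$-parallelizable when $a_k$ divides $q+r$. The first projection is a section. Let $S_1$ be the product of the first factor with a fixed point of the second. Every section has odd degree on $S_1$. For $q=2k-2$, let $S_2$ be the second factor.

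\begin{lemma}\label{Y}
(a) $Y_{2k-2}$ has a stable section of degrees $1$ and $2$ on $S_1$ and $S_2$.

(b) If $k$ is even and $k\ne4,8$, the degree on $S_2$ of every section over $Y_{2k-2}$ is divisible by $4$.

(c) If $k\in\{4,8\}$, then for every section over the complement of an open ball in $Y_{2k-1}$, its class $\gamma\in\pi_{2d}(S^d)$ on the boundary sphere is divisible by $2$.
\end{lemma}

\begin{proof}
(a) The group of equivariant homotopy classes of maps $\bar Y_{2k-2}\to\Omega Q(S^{k\sigma})$ acts on the homotopy classes of stable sections, and $u$ is additive for this action. Act on the first projection by the transfer of the second projection. If $u_2$ is the class of the second projection, this adds $u_2+(-1)^kt^*u_2=2u_2$ to $u$.

(b) Let $F$ be a section, with degrees $\alpha$ and $\beta$. Choose a monotone continuous $\phi\colon[0,\frac\pi2]\to[0,\infty]$, equal to $0$ on $[0,\frac\pi8]$ and to $\infty$ on $[\frac{3\pi}8,\frac\pi2]$. The Hopf construction
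\[
h(x\cos\vartheta,\,y\sin\vartheta)=\phi(\vartheta)F(x,y)
\]
is a map as in Lemma \ref{hopf}. Its Hopf invariant is $\pm\alpha\beta$, and $\alpha$ is odd.

(c) Let $D$ be a lift of the ball. The same formula defines an equivariant map on $S(V\oplus\sigma)$ outside the ball $D\x[\frac\pi8,\frac{3\pi}8]$ and its image under $t$. On the boundary of this ball it is the suspension of $\gamma$. An equivariant isotopy, supported off the fixed circle, moves the two balls to the polar caps complementary to a collar of $S(V)$. Now restrict to $S(V)$ and apply Lemma \ref{hopf}(b).
\end{proof}

\subsection{At the threshold}

\begin{proposition}\label{fourandeight}
Let $k\in\{4,8\}$ and $q=2k-1$, and suppose that $a_k$ divides $q+r$. Then there is a closed exceptional stably $r\lambda$-parallelizable $q$-manifold.
\end{proposition}

\begin{proof}
The manifold $T$ is non-orientable, and its stable tangent bundle is pulled back from the base circle. Let $\lambda$ be its orientation bundle. Since $r$ is odd, $T$ is stably $r\lambda$-parallelizable. Since $k$ is even, $k\lambda$ is trivial over $T$.

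Let $X=Y_q\#T$, and represent $a-S_1$ by an embedded sphere. It has a dual $S^d\x S^1\to T$, which sweeps $S^d\x o$ twice around the base circle. As before, Lemma \ref{james} gives a stable section over $X$ of degree $1$ on both $a$ and $S_1$.

Suppose that a section over $X$ has degree zero on $a-S_1$. It restricts to a map from the punctured $T$ to $S^d$, of odd degree on $a$, and hence on the homotopic sphere $b$. By Lemma \ref{Y}(c), its class on the boundary sphere is divisible by $2$. So its obstruction class in
\[
H^{2d+1}\big(T;\pi_{2d}(S^d)\big)=\pi_{2d}(S^d)/2
\]
vanishes. After a change on the $2d$-cells, the map extends over $T$. This contradicts Lemma \ref{james}, and Lemma \ref{surgery} applies.
\end{proof}

For odd $k$ we need an auxiliary manifold.

\begin{lemma}\label{P}
For each even $d\ge4$ there are a closed oriented simply connected $2d$-manifold $P$ and a class $y_0\in H_d(P;\Q)$ with the following properties.

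(a) Some positive multiple of $y_0$ is spherical, and $y_0^2=2$.

(b) If $\alpha$ is odd and $y\in H_d(P)$ is Poincar\'e dual to the class of a map $P\but pt\to S^d$, then $(y+\alpha y_0)^2\ne0$.

(c) If $d\ge6$, then $P$ is stably parallelizable. If $d=4$, its stable normal bundle is $2\xi_0$, where $\xi_0$ is pulled back from $S^8$ by a degree one map.
\end{lemma}

\begin{proof}
Let $d=4$. Cap off the boundary connected sum of $28$ copies of the $E_8$-plumbing by a ball \cite{KM}. This gives a $3$-connected almost parallelizable manifold $P_1$ with positive definite form. Put $P=P_1\#P_1$. Let $y_0$ be half the sum of four roots, taken from four different $E_8$ summands. Then (a) and (c) hold. Part (b) holds because the form is definite and $\alpha y_0$ is not an integral class.

Let $d\ge6$. The $(d-1)$st stable homotopy group of $S^{d-3}\cup_2e^{d-2}$ is $\Z/4$. By the Freudenthal theorem, a generator is represented by an actual map. Attach a $d$-cell along this map to obtain a complex $K$. It is simply connected and has the rational homology of $S^d$. The image of the stable Hurewicz map in $H_d(K)=\Z$ is $4\Z$.

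Let $P$ be the boundary of a smooth regular neighborhood of a $d$-polyhedron in $\R^{2d+1}$ homotopy equivalent to $K$. Then $P$ is stably parallelizable, and $P\to K$ is $d$-connected. So all classes in $H_d(P)$ are rationally spherical. Duality gives an exact sequence
\[
0\to H^d(K)\to H_d(P)\to H_d(K)\to0.
\]
A generator $e'$ of the subgroup has square zero, and the form on $H_d(P)$ is even and unimodular. So there is a basis $e,e'$ with $e^2=0$ and $e\cdot e'=1$, in which $e$ maps to a generator of $H_d(K)$. Put $y_0=2e+\frac12e'$.

The top cell of $P$ splits off stably, so a map $P\but pt\to S^d$ extends stably over $P$. By Atiyah duality, its dual class $y$ lies in the stable Hurewicz image. Hence $y=4ie+je'$ for some integers $i$, $j$. Then
\[
(y+\alpha y_0)^2=(4i+2\alpha)(2j+\alpha)\ne0.\qedhere
\]
\end{proof}

\begin{proposition}\label{border}
Let $k\ge5$, $k\ne8$, $q=2k-2$ and $r>q$, and suppose that $a_k$ divides $q+r$. Then there is a closed exceptional $q$-manifold satisfying the hypothesis of Lemma \ref{realize}(b). For $k\ne5$ it is stably $r\lambda$-parallelizable.
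\end{proposition}

\begin{proof}
The manifold $Y_q$ is orientable. We first construct an oriented manifold $X$ with $\pi_1(X)=\Z/2$, and a spherical class $v\in H_d(\bar X)$ with $tv=\pm v$ and $v^2=0$, such that some stable section has degree zero on $v$ but no section does.

\emph{Let $k$ be even.} Take $X=Y_q$ and $v=2S_1-S_2$. Then $tv=v$, and $v^2=0$ because $d$ is odd. The stable section of Lemma \ref{Y}(a) has degree zero on $v$. A section has degrees $\alpha$, $\beta$ on $S_1$, $S_2$ with $\alpha$ odd and, by Lemma \ref{Y}(b), $4\mid\beta$. So $2\alpha-\beta\ne0$.

\emph{Let $k$ be odd.} Orient $Y_q$ so that $S_1\cdot S_2=1$, and take $X=Y_q\#P$ with $P$ as in Lemma \ref{P}. Then $\bar X$ is the connected sum of $\bar Y_q$ and two copies of $P$. Regard $y_0$ as a class in the first copy, and put
\[
v=j\,(2S_1-S_2+y_0-ty_0),
\]
where $j>0$ is an integer such that $jy_0$ is spherical. Then $tv=-v$ and $v^2=j^2(-4+2+2)=0$. The stable section of Lemma \ref{Y}(a), pulled back by the collapse $X\to Y_q$, has degree zero on $v$.

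Suppose that a section has degree zero on $v$. Its class $u$ is dual to $\beta S_1+\alpha S_2+y-ty$, where $\alpha$ is odd and $y$ is as in Lemma \ref{P}(b). The equations $u(v)=0$ and $u^2=0$ read
\[
\beta=2\alpha+2\,y\cdot y_0,\qquad\alpha\beta+y^2=0.
\]
Together they give $(y+\alpha y_0)^2=0$, contradicting Lemma \ref{P}(b).

\emph{Normal data.} If $k\ne5$, then $X$ is stably $r\lambda$-parallelizable. If $k=5$, let $\xi$ be an $r$-plane bundle stably equivalent to the pullback of $\xi_0$ to $X$. This pullback is supported in a ball, where $\lambda$ is trivial. Hence $TX\oplus\xi\oplus(\xi\otimes\lambda)$ is stably trivial. Moreover, $\xi$ is trivial over every $4$-sphere.

\emph{The surgery.} In all cases $TX$ is stably trivial over $d$-spheres. So $v$ is represented by an immersion $S^d\imm X$ with trivial normal bundle. We use Wall's intersection and self-intersection numbers \cite[Theorem 5.2]{Wa}. The intersection number of this immersion with itself, in $\Z[\Z/2]$, has coefficients $v\cdot v=0$ and $v\cdot tv=0$. Its self-intersection number $\mu$ satisfies $2\mu=0$. Indeed, for even $d$, $2\mu$ equals the intersection number, and for odd $d$, $\mu$ lies in a group of exponent $2$.

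The connected sum of two copies of the immersion therefore has zero self-intersection number. Since $d\ge3$, Wall's theorem shows that $2v$ is represented by an embedded sphere with trivial normal bundle. Perform surgery on it and apply Lemma \ref{surgery}. The normal data are preserved because $d\ne1,3,7$.
\end{proof}

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}
If $X$ is exceptional, then so is $X\x S^1$, which contains $X$ as a retract. Taking this product also preserves stable $r\lambda$-parallelizability.

\begin{proof}[Proof of Theorem \ref{th1}]
Put $r=n-q$, so that $r>q$. If $q>q_k$ or $k=3$, multiply the manifold of Proposition \ref{above} by a torus to obtain an exceptional stably $r\lambda$-parallelizable $q$-manifold $X$. If $q=q_k$ and $k\ge4$, take $X$ from Proposition \ref{fourandeight} or \ref{border}.

Lemma \ref{realize}(c), or \ref{realize}(b) when $(k,q)=(5,8)$, gives a stable immersion $f$ into $\R^{2n-q}$ with $\Delta_f=\bar X$. Condition \eqref{meta} holds because $n>2q$. So $f$ is $k$-realizable by Theorem \ref{crit}. It is not a $k$-prem, even with a merely continuous lift, because $\bar X$ has no equivariant map to $S^{k-1}$.
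\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $q=2n-m$. Suppose that $q<q_k$ and that $f$ is stable and $k$-realizable. Then $\Delta_f/t$ has a stable section by Theorem \ref{crit}, and a section by Proposition \ref{positive}. By Theorem \ref{th3}, $f$ is a $k$-prem.

Suppose that $q\ge q_k$. By \eqref{meta}, $m-n\ge q-2k+3\ge1$. We have seen above that closed exceptional manifolds exist in every dimension $q\ge q_k$. Lemma \ref{realize}(a) realizes one of them by a stable immersion $N^n\imm M^m$. This immersion is $k$-realizable by Theorem \ref{crit}, and it is not a $k$-prem.
\end{proof}

\end{document}
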